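\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Albanese fibrations of stable surfaces with large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Gorenstein stable surface of irregularity one, whose Albanese map is a fibration of genus $g$ over an elliptic curve. We determine the order of growth of the largest possible $\log g$: one always has $g\leq 2^{600K_X^2}$, and there are normal crossing surfaces with $K_X^2$ arbitrarily large and $g\geq 2^{cK_X^2}$. No polynomial bound holds even for normal surfaces. With $s$ simple elliptic singularities the genus can grow at least like $(K_X^2)^s$. Letting $s$ vary, we reach $g\geq \exp\big(c(\log\chi)^2/\log\log\chi\big)$ with $K_X^2\leq(4+o(1))\chi$, where $\chi=\chi(\cO_X)$. The existence of a polynomial bound for smooth surfaces is left open.
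\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

All varieties are defined over $\mathbb C$. Suppose that the Albanese map of a minimal surface $S$ of general type is a fibration over a curve, with fibers of genus $g$. This genus does not change under deformation \cite{Cat00}, so it is bounded in terms of $\chi=\chi(\cO_S)$. The first and the last question in the introduction of Ling and L\"u's paper \cite{LL1} ask for the size of the bound.

\begin{question}\label{q-main}
How fast can the genus of the Albanese fibration grow with $\chi$, or with $K^2$?
\end{question}

When $q(S)\geq 2$ one has $g\leq \chi+1$, so the problem concerns $q(S)=1$. Ling and L\"u prove that $g\leq\max\{6,3\chi+1\}$ if $K_S^2\leq 4\chi$, and they find quadratic growth at slopes $K_S^2/\chi$ arbitrarily close to $4$ \cite{LL1}. For hyperelliptic fibrations they show that the quadratic order is the correct one \cite{LL2}. A non-explicit bound for all slopes has since been used in the study of foliated surfaces \cite{GHL}.

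Question \ref{q-main} makes equally good sense for stable surfaces, the objects that compactify the moduli of surfaces of general type. We answer it for Gorenstein stable surfaces, a class which contains the canonical models of all smooth ones. The irregularity is now $q(X)=h^1(\cO_X)$, and $g$ is the arithmetic genus of a general fiber; see Definition \ref{def-alb}. In contrast with the results above, the growth turns out to be exponential.

\begin{theorem}\label{thm-main}\mbox{}
\begin{enumerate}[$(1)$]
\item If a Gorenstein stable surface $X$ with $q(X)=1$ has an Albanese fibration of genus $g$, then
\begin{equation}\label{eqn-main}
g\leq 2^{600K_X^2}.
\end{equation}
\item For every $\lambda>3$ there are a constant $b$ and Gorenstein stable surfaces $X_n$, $n\geq2$, with $q(X_n)=1$ and Albanese fibrations of genus $g_n$, such that
\begin{enumerate}[$(i)$]
\item $X_n$ has simple normal crossings and no triple points;
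\item $n\leq K_{X_n}^2\leq bn$ and $K_{X_n}^2<\lambda\chi(\cO_{X_n})$;
\item $g_n\geq 2^n$.
\end{enumerate}
\end{enumerate}
In particular, if $G(N)$ is the largest genus that occurs with $K_X^2\leq N$, then $\log G(N)$ lies between two positive constant multiples of $N$ for large $N$.
\end{theorem}

The surfaces in (2) have many components, and one might hope that a polynomial bound survives for irreducible surfaces. Our second theorem shows that it already fails for normal ones, where the general Albanese fiber is a smooth curve.

\begin{theorem}\label{thm-normal}
Consider normal Gorenstein stable surfaces $X$ with $q(X)=1$ whose singularities are all simple elliptic, and let $g$ denote the genus of the Albanese fibration.
\begin{enumerate}[$(1)$]
\item For every $s\geq2$ there are such surfaces with exactly $s$ singular points, with $K_X^2$ arbitrarily large, and with
$$g\geq s^{-20s^2}\,(K_X^2)^s.$$
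\item There is a sequence $X_n$ of such surfaces for which $\chi_n=\chi(\cO_{X_n})$ tends to infinity, $K_{X_n}^2\leq(4+\frac4n)\chi_n$, and, for large $n$,
$$g_n\geq\exp\left(\frac{(\log\chi_n)^2}{500\log\log\chi_n}\right).$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-intro}
(1) We do not settle Question \ref{q-main} for smooth surfaces. The bound \eqref{eqn-main} applies to them, but the singularities of our examples are essential, and we do not claim that the examples can be smoothed. The minimal resolutions of the surfaces in Theorem \ref{thm-normal}\,(1) have irregularity $s+1$. What the theorem does show is that a proof of a polynomial bound for smooth surfaces must use a property that fails once simple elliptic points are allowed.

(2) Taking $\lambda=4$ in Theorem \ref{thm-main}\,(2), we see that the linear bound of \cite{LL1} has no polynomial substitute for reducible stable surfaces with $K_X^2\leq4\chi(\cO_X)$.
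\end{remark}

Here is an outline of the arguments. For the upper bound we record a globally generated line bundle by a $3\times3$ matrix of rank one whose entries are pluricanonical sections. These matrices are cut out by quadrics in $O(K_X^2)$ variables. B\'ezout's theorem then gives a curve of controlled degree dominating $\Pic^0(X)$, and a computation of Castelnuovo--Severi type turns this into a bound for $g$. B\'ezout estimates on parameter spaces were used earlier by Kweon \cite{Kw} to bound the torsion of the N\'eron--Severi group; see also Gu \cite{Gu} for a different approach to that problem.

Both lower bounds rest on the fact that the common solution of many small linear conditions can be very large. In Theorem \ref{thm-main}\,(2) the conditions come from gluing. We compute the irregularity from the gluing data as in \cite{FPR}; the topological flexibility of normal crossing surfaces is known from \cite{KK}. In Theorem \ref{thm-normal} the conditions come from contracting $s$ elliptic curves on a surface in $E^{s+1}$, where $E$ is an elliptic curve. The difficulty is to pass a surface of small degree through all these curves at once. We achieve this by choosing the polarization with the help of Diophantine approximation.

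Two problems remain.

\begin{question}
Is $g$ bounded by a polynomial in $\chi$ for smooth surfaces?
\end{question}

By Remark \ref{rem-slope}, it would be enough to treat $K_S^2<\lambda\chi$ for a single $\lambda>4$.

\begin{question}
Can $g$ grow exponentially for normal Gorenstein stable surfaces?
\end{question}

Section \ref{sec-prelim} collects the facts that we quote. The bound \eqref{eqn-main} is proved in Section \ref{sec-bound}. Section \ref{sec-exam} contains the examples and finishes the proofs of both theorems.

\section{Preliminaries}\label{sec-prelim}

We first fix the terminology for stable surfaces. We then recall how quadratic forms compute intersection numbers on a power of an elliptic curve, and state one fact about lattices.

\subsection{Stable surfaces and their Albanese fibrations}

A \emph{Gorenstein stable surface} is a connected reduced projective surface $X$ with semi-log-canonical singularities such that $\omega_X=\cO_X(K_X)$ is an ample line bundle. We use two results of Liu and Rollenske \cite[\S3 and \S4]{LR}:
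\begin{enumerate}
\item[(F1)] $|mK_X|$ is base-point-free for $m\geq4$;
\item[(F2)] $H^i(X,A^{-1})=0$ for $i<2$ and every ample line bundle $A$; equivalently, $H^i(X,\omega_X\otimes A)=0$ for $i>0$.
\end{enumerate}
The polynomial $m\mapsto\chi(mK_X)$ has leading coefficient $K_X^2/2$, and by Serre duality it is invariant under $m\mapsto1-m$. Therefore
\begin{equation}\label{eqn-RR}
\chi(mK_X)=\chi(\cO_X)+\tfrac12m(m-1)K_X^2.
\end{equation}

An ample globally generated line bundle $A$ on an integral surface satisfies $h^0(A)\leq A^2+2$, since a nondegenerate integral surface in $\bP^r$ has degree at least $r-1$. We apply this to $8K_X$ on each component of $X$. There are at most $K_X^2$ components, so
\begin{equation}\label{eqn-h0}
h^0(8K_X)\leq66K_X^2,\qquad\text{and hence}\qquad\chi(\cO_X)\leq38K_X^2.
\end{equation}

\begin{definition}\label{def-alb}
Let $X$ be a Gorenstein stable surface with $q(X)=h^1(\cO_X)=1$. An \emph{Albanese fibration} of $X$ is a surjective morphism $f:X\to E$ with connected fibers onto an elliptic curve. Its \emph{genus} $g$ is the arithmetic genus of a general fiber $F$, so that $2g-2=K_X\cdot F$.
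\end{definition}

The finite part of the Stein factorization of $f$ is a bijective morphism from a reduced curve to $E$, so $f_*\cO_X=\cO_E$. Consequently $f^*$ is injective on $\widehat E=\Pic^0(E)$. As $\Pic^0(X)$ is smooth, connected and one-dimensional, we obtain
\begin{equation}\label{eqn-pic}
f^*:\widehat E\xrightarrow{\ \sim\ }\Pic^0(X).
\end{equation}
Thus $f$ is indeed the Albanese map of $X$. For the canonical model of a smooth minimal surface with $q=1$, the numbers $K^2$, $\chi$ and $g$ are the usual ones.

A normal surface singularity is \emph{simple elliptic} if the exceptional locus of its minimal resolution $\varphi:T\to X$ is a smooth elliptic curve $C$. Such a singularity is Gorenstein and log canonical, and $\varphi^*K_X=K_T+C$ near $C$; see \cite{Sai} and \cite[Chapter 4]{KM}.

\subsection{Powers of an elliptic curve}\label{sec-forms}

Let $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ and $A=E^n$. To a real quadratic form $R=\sum R_{jk}x_jx_k$ with symmetric matrix we attach the class
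$$[R]=\frac{\sqrt{-1}}{2\operatorname{Im}\tau}\sum_{j,k}R_{jk}\,dx_j\wedge d\bar x_k\in H^2(A,\mathbb R).$$
A nonzero linear form $\ell$ with integer coefficients defines a homomorphism $\ell:A\to E$, and its fibers have class $[\ell^2]$. For $R$ positive definite put
$$R^*(\ell)=\max_{x\in\mathbb R^n\setminus\{0\}}\frac{\ell(x)^2}{R(x)}.$$
Then
\begin{equation}\label{eqn-forms}
[R]^n=n!\det R,\qquad [R]^{n-1}\cdot[\ell^2]=(n-1)!\,\det R\cdot R^*(\ell).
\end{equation}
The first formula is a direct integration. The second follows from the first and the identity $\det(R+t\ell^2)=\det R\cdot(1+tR^*(\ell))$.

\subsection{Short bases of dual lattices}

\begin{lemma}\label{lem-lattice}
Let $Q$ be a positive definite quadratic form on $\mathbb R^s$ with $Q(x)\geq1$ for all nonzero $x\in\mathbb Z^s$. Then the group of integral linear forms has a basis $\ell_1,\dots,\ell_s$ such that $\ell_k^2\leq s^4Q$ for every $k$.
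\end{lemma}

\begin{proof}
Banaszczyk's transference theorem \cite[Theorem 2.1]{Ban} gives $\lambda_1(\Lambda)\lambda_s(\Lambda^*)\leq s$ for the successive minima of a Euclidean lattice $\Lambda$ of rank $s$ and of its dual. In our case $\lambda_s(\Lambda^*)\leq s$. Every lattice has a basis whose $k$-th vector has length at most $\max\{1,k/2\}\lambda_k$ \cite[Chapter V, Lemma 8]{Cas}. So $\Lambda^*$ has a basis of vectors of length at most $s^2$, which means $Q^*(\ell_k)\leq s^4$.
\end{proof}

\section{The exponential bound on the genus of the Albanese fibration}\label{sec-bound}

Throughout this section $f:X\to E$ is as in Definition \ref{def-alb}. Put
$$L=\omega_X^{\otimes4},\qquad w=h^0(L^{\otimes2}).$$
We deduce the upper bound from a nefness statement, whose proof occupies the two subsections below.

\begin{proposition}\label{prop-nef}
There is a positive integer $\delta\leq2^{9w-2}$ such that $\delta L-F$ is nef.
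\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(1)]
Intersect $\delta L-F$ with $K_X$ and use \eqref{eqn-h0}. This gives
$$2g-2=K_X\cdot F\leq4\delta K_X^2\leq 2^{594K_X^2}K_X^2,$$
which implies \eqref{eqn-main}.
\end{proof}

\subsection{Matrices of rank one}

Let $\bP\cong\bP^{9w-1}$ be the space of nonzero $3\times3$ matrices with entries in $H^0(L^{\otimes2})$, taken up to scalars. Let $\mathcal Q\subset\bP$ be the locus where all $2\times2$ minors vanish in $H^0(L^{\otimes4})$. This is the zero set of a collection of quadrics, and we give it the reduced structure. Let $\mathcal Q^\circ\subset\mathcal Q$ be the open set of matrices whose nine entries have no common zero on $X$.

On $\mathcal Q\times X$ we have the universal matrix
\begin{equation}\label{eqn-universal}
\cO^{\oplus3}\longrightarrow\big(\cO_{\bP}(1)\boxtimes L^{\otimes2}\big)^{\oplus3}.
\end{equation}
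Its $2\times2$ minors vanish, and locally on $\mathcal Q^\circ\times X$ one of its entries is a unit. Over $\mathcal Q^\circ\times X$ its image is therefore a line bundle, compatibly with base change. Write $M_a$ for the line bundle on $X$ belonging to $a\in\mathcal Q^\circ$. We obtain a morphism
$$\rho:\mathcal Q^\circ\longrightarrow\Pic(X),\qquad a\longmapsto M_a\otimes L^{-1}.$$

\begin{lemma}\label{lem-curve}
There is an irreducible curve $\Gamma\subset\mathcal Q$ of degree $\delta\leq2^{9w-2}$ which meets $\mathcal Q^\circ$, such that $\rho$ maps $\Gamma\cap\mathcal Q^\circ$ nonconstantly into $\Pic^0(X)$.
\end{lemma}

\begin{proof}
By (F2), $L\otimes P$ has no higher cohomology for $P\in\Pic^0(X)$. Global generation is therefore an open condition on $P$, and it holds for $P=\cO_X$ by (F1). So for general $P$ we can choose three sections $u_j$ generating $L\otimes P$ and three sections $v_i$ generating $L\otimes P^{-1}$. The matrix $a=(v_iu_j)$ lies in $\mathcal Q^\circ$, and $\rho(a)=P$.

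Hence there is an irreducible component $Z$ of $\mathcal Q$ such that the image of $Z^\circ=Z\cap\mathcal Q^\circ$ contains infinitely many points of $\Pic^0(X)$. Since $Z^\circ$ is connected, its whole image lies in $\Pic^0(X)$.

Let $c\leq9w-2$ be the codimension of $Z$ in $\bP$. Then $Z$ is a component of the intersection of $c$ general linear combinations of the quadrics defining $\mathcal Q$. By B\'ezout's theorem \cite[Example 12.3.1]{Ful}, $\delta:=\deg Z\leq2^c$.

Let $\Gamma$ be the intersection of $Z$ with a general linear space of codimension $\dim Z-1$. It is an irreducible curve of degree $\delta$. A fixed nonempty fiber of $\rho|_{Z^\circ}$ has dimension $\dim Z-1$, so it meets $\Gamma$ in a nonempty finite set. Thus $\rho$ is not constant on $\Gamma\cap\mathcal Q^\circ$.
\end{proof}

\subsection{A correspondence between two curves}

\begin{proof}[Proof of Proposition \ref{prop-nef}]
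Let $\widetilde\Gamma$ be the normalization of the curve in Lemma \ref{lem-curve}. By \eqref{eqn-pic}, $\rho$ extends to a nonconstant morphism $\rho:\widetilde\Gamma\to\widehat E$. Let $\nu:C\to X$ be the normalization of any irreducible curve in $X$. We have to show that
\begin{equation}\label{eqn-goal}
\deg(f\nu)\leq\delta\deg\nu^*L.
\end{equation}

Pull \eqref{eqn-universal} back to the smooth surface $\widetilde\Gamma\times C$. The image is torsion-free of rank one, so its double dual $\mathcal M$ is a line bundle. This bundle is globally generated outside a finite set, whence $\mathcal M^2\geq0$. It also injects into $(\cO(1)\boxtimes\nu^*L^{\otimes2})^{\oplus3}$, so its degree on a general curve $\widetilde\Gamma\times\{x\}$ is at most $\delta$.

Let $\mathcal P$ be the normalized Poincar\'e bundle on $\widehat E\times E$, and put $\mathcal G=(\rho\times f\nu)^*\mathcal P$. The bundle $\mathcal G$ has degree zero on the fibers of both projections. Since $\mathcal P^2=-2$, we have $\mathcal G^2=-2\deg\rho\cdot\deg(f\nu)$.

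By the definition of $\rho$, the restriction of $\mathcal M\otimes\mathcal G^{-1}$ to a general curve $\{a\}\times C$ is $\nu^*L$. The seesaw principle gives a line bundle $N$ on $\widetilde\Gamma$ with
$$\mathcal M\cong\mathcal G\otimes(N\boxtimes\nu^*L),$$
and $\deg N\leq\delta$ by the degree estimate above. Therefore
$$0\leq\mathcal M^2=2\deg N\cdot\deg\nu^*L-2\deg\rho\cdot\deg(f\nu).$$
As $\deg\rho\geq1$, this proves \eqref{eqn-goal}.
\end{proof}

\section{Examples}\label{sec-exam}

Example \ref{exam-chain} gives the normal crossing surfaces and Example \ref{exam-normal} the normal ones. Example \ref{exam-cover} lowers the slope. We first explain how the theorems follow from them.

\begin{proof}[Proof of Theorem \ref{thm-main}\,(2)]
Let $a$ be the constant of Example \ref{exam-chain}, and fix an integer $k\geq1$ with $3+\frac{a}{3k}<\lambda$. Take $m=kn$ in that example. Then $n\leq K_X^2\leq(a+9k)n$, $\chi(\cO_X)\geq3kn$ and $g\geq4^{n-1}\geq2^n$.
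\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
(1) Fix $s$ in Example \ref{exam-normal} and let $M$ tend to infinity. By \eqref{eqn-normal} the genus tends to infinity, and by \eqref{eqn-main} so does $K_X^2$. Substituting $M^2\geq s^{-20s}K_X^2$ in the second inequality of \eqref{eqn-normal}, we get
$$g\geq s^{-10s-20s(s-1)}(K_X^2)^s\geq s^{-20s^2}(K_X^2)^s.$$

(2) For $n\geq2$ take $s=n$ and $M=n^{10n}$ in Example \ref{exam-normal}. The resulting surface has $K_X^2\leq n^{40n}$ and $g\geq M^{2n-3}\geq n^{5n^2}$. Let $X_n$ be its double cover from Example \ref{exam-cover}, with $m=n$. Then $K_{X_n}^2\leq(4+\frac4n)\chi_n$ and $\log g_n\geq5n^2\log n$. Moreover, by \eqref{eqn-h0},
$$\tfrac12n(n+1)\leq\chi_n\leq38K_{X_n}^2\leq76(n+1)^2n^{40n}\leq n^{46n}.$$
The function $u^2/\log u$ increases for $u\geq2$. So for large $n$
\[
\frac{(\log\chi_n)^2}{\log\log\chi_n}\leq\frac{(46n\log n)^2}{\log n}=2116\,n^2\log n\leq500\log g_n.\qedhere
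\]
\end{proof}

\subsection{Normal crossing surfaces}

\begin{example}\label{exam-chain}
There is a constant $a$ with the following property. For all $n,m\geq2$ there is a Gorenstein stable surface $X$ with simple normal crossings, no triple points and $q(X)=1$, whose Albanese fibration has genus $g$, such that
$$n\leq K_X^2\leq an+9m,\qquad\chi(\cO_X)\geq3m,\qquad g\geq4^{n-1}.$$
\end{example}

Let $D$ be the Fermat quartic $y^4=x^4+1$. The map $(x,y)\mapsto(x,y^2)$ defines a surjection $\alpha:D\to E$ onto an elliptic curve. Choose three embeddings $\iota_+,\iota_-,\iota_0:D\to\bP^2$ with distinct quartic images. For general $t_-,t_0\in E$, put $\phi(x)=2x+t_-$, an \'etale self-map of $E$ of degree $4$. The embeddings
$$(\alpha,\iota_+),\qquad(\phi\alpha,\iota_-),\qquad(t_0,\iota_0)$$
of $D$ in $E\times\bP^2$ have pairwise disjoint images $D_+,D_-,D_0$. Let $\Delta$ be their union.

Fix a sufficiently ample line bundle $H$ on $E\times\bP^2$, and a general $S\in|H|$ containing $\Delta$. By Bertini's theorem $S$ is smooth away from $\Delta$. It is also smooth along $\Delta$, because a general section of the globally generated rank two bundle $N_\Delta^\vee\otimes H$ has no zeros. The divisor $K_S$ is ample by adjunction, and $q(S)=1$ by the Lefschetz theorem. The fibers of the projection $p:S\to E$ are plane curves, hence connected.

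Let $\Delta'$ be a union of components of $\Delta$. The divisor $K_S+\Delta'$ has degree $4$ on each component of $\Delta'$ and positive degree on every other curve. Its square is at least $K_S^2$, so it is ample by Nakai's criterion. Let $a$ be the largest of the numbers $(K_S+\Delta')^2$.

We need one more component, which serves only to adjust the slope. Take a general pencil of plane quartics containing $D$, and pull it back by a general map $\bP^1\to\bP^1$ of degree $m$. We get a smooth surface $W\subset\bP^1\times\bP^2$ of bidegree $(m,4)$ having $D$ as a fiber. The divisor $K_W+D=\cO_W(m-1,1)$ is ample, and
$$q(W)=0,\qquad\chi(\cO_W)=3m-2,\qquad(K_W+D)^2=9m-8.$$

Now take copies $S_1,\dots,S_n$ of $S$. Using the identifications with $D$, glue $D_+\subset S_j$ to $D_-\subset S_{j+1}$ for $1\leq j<n$, and glue $D_0\subset S_n$ to $D\subset W$. By Koll\'ar's gluing theorem \cite[Theorem 5.13]{Kol}, the pushout $X$ is a stable surface. It has simple normal crossings along $n$ disjoint curves, so it is Gorenstein. Adding up the contributions of the components gives $n\leq K_X^2\leq an+9m$.

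Consider the exact sequence
$$0\longrightarrow\cO_X\longrightarrow\cO_W\oplus\bigoplus_{j=1}^n\cO_{S_j}\longrightarrow\cO_D^{\oplus n}\longrightarrow0.$$
It gives $\chi(\cO_X)=3m-2+n\chi(\cO_S)+2n\geq3m$. It is also exact on global sections, because the dual graph of $X$ is a tree. Let $e$ be a generator of $H^1(\cO_E)$. Then $H^1(\cO_X)$ consists of the tuples $(c_jp^*e)_{j}$ whose restrictions agree on the double curves. The curve $D_0$ imposes no condition, since $p$ is constant on it. As $\phi^*e=2e$ and $\alpha^*e\neq0$, the other double curves impose
$$c_j=2c_{j+1}\qquad(1\leq j<n).$$
Hence $q(X)=1$.

The maps $\phi^{n-j}p$ on $S_j$ and the constant map $t_0$ on $W$ agree on the double curves, so they define a morphism $f:X\to E$. A fiber of $f$ meets $S_j$ in $4^{n-j}$ fibers of $p$. For $j<n$ each of these meets $D_+$, and is thereby joined to the part lying in $S_{j+1}$. The part lying in $S_n\cup W$ is connected. So $f$ has connected fibers and is an Albanese fibration.

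Finally, $K_S+D_+$ has degree at least $2$ on a fiber of $p$. The component $S_1$ alone therefore contributes at least $2\cdot4^{n-1}$ to $K_X\cdot F=2g-2$.

\subsection{Normal surfaces}

\begin{example}\label{exam-normal}
For all integers $s,M\geq2$ there is a normal Gorenstein stable surface $X$ with $q(X)=1$ and exactly $s$ singular points, all simple elliptic, whose Albanese fibration has genus $g$, such that
\begin{equation}\label{eqn-normal}
K_X^2\leq s^{20s}M^2,\qquad g\geq s^{-10s}M^{2s-2}K_X^2.
\end{equation}
\end{example}

We begin with the arithmetic input. Use coordinates $y_1,\dots,y_s,z$ on $\mathbb R^{s+1}$, and let $\Lambda_i$ be the group of integral linear forms that do not involve $y_i$. Put
$$B=\frac{M^{s-1}}{s\,2^s}.$$

\begin{lemma}\label{lem-form}
There are bases $\ell_{i1},\dots,\ell_{is}$ of $\Lambda_i$, for $1\leq i\leq s$, such that $R=\sum_{i,k}\ell_{ik}^2$ is positive definite and
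\begin{equation}\label{eqn-R}
\det R\leq s^{6s+8}\,4^sM^2,\qquad R^*(z)\geq s^{-6}B^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Fix an index $i$ and a positive integer $r$. The set of $\beta\in[0,1]^s$ with $\|r\beta_j\|<1/M$ for all $j\neq i$ has measure $(2/M)^{s-1}$. The union of these sets over all $i$ and all $r<B$ has measure at most $sB(2/M)^{s-1}=\frac12$. So we can choose $\beta$ with
\begin{equation}\label{eqn-beta}
\max_{j\neq i}\|r\beta_j\|\geq\frac1M\qquad\text{for all $i$ and all integers $r$ with $0<|r|<B$.}
\end{equation}
Define
$$Q=M^2\sum_{j=1}^s(y_j-\beta_jz)^2+\frac{z^2}{B^2},\qquad Q_i=Q-M^2(y_i-\beta_iz)^2.$$
Then
$$\det Q=\frac{M^{2s}}{B^2}=s^24^sM^2,\qquad Q^*(z)=B^2.$$

Regard $Q_i$ as a positive definite form in the $s$ variables other than $y_i$. Its value at every nonzero integral vector is at least $1$. This is clear if $z=0$ or $|z|\geq B$, and otherwise it follows from \eqref{eqn-beta}. Lemma \ref{lem-lattice} now provides a basis of $\Lambda_i$ with
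$$\ell_{ik}^2\leq s^4Q_i\leq s^4Q.$$
Summing over $i$ and $k$ gives $R\leq s^6Q$. The form $R$ is positive definite, because $\Lambda_1+\Lambda_2$ contains every integral linear form. Both inequalities in \eqref{eqn-R} follow from $R\leq s^6Q$.
\end{proof}

Let $E$ be any elliptic curve, and let $A=E^{s+1}$ with coordinates $y_1,\dots,y_s,z$. Choose distinct points $t_1,\dots,t_s\in E$. The elliptic curves
$$\Gamma_i=\{z=t_i,\ y_j=0\text{ for all }j\neq i\}\subset A$$
are pairwise disjoint; let $\Gamma$ be their union. The homomorphism $\ell_{ik}:A\to E$ is constant on $\Gamma_i$. Let $D_{ik}$ be its fiber containing $\Gamma_i$, and put
$$\Theta=\sum_{i,k}D_{ik},\qquad L=6\Theta.$$
In the notation of Section \ref{sec-forms}, the class of $L$ is $6[R]$. Let $\sigma:\widetilde A\to A$ be the blow-up along $\Gamma$, with exceptional divisor $\mathcal E=\sum\mathcal E_i$.

\begin{lemma}\label{lem-very-ample}
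The divisors $L$ on $A$ and $H=\sigma^*L-\mathcal E$ on $\widetilde A$ are very ample.
\end{lemma}

\begin{proof}
The $\ell_{ik}$ generate all integral linear forms, so $(\ell_{ik}):A\to E^{s^2}$ is a closed embedding. Hence $\sum a_{ik}D_{ik}$ is base-point-free if all $a_{ik}\geq2$, and very ample if all $a_{ik}\geq3$.

Since $\ell_{i1},\dots,\ell_{is}$ is a basis of $\Lambda_i$, the curve $\Gamma_i$ is the scheme-theoretic intersection of $D_{i1},\dots,D_{is}$. The $\Gamma_i$ are disjoint, so
$$\mathcal I_\Gamma=\prod_{i}\mathcal I_{\Gamma_i}=\sum_{k_1,\dots,k_s}\cO_A(-D_{1k_1}-\dots-D_{sk_s}).$$
It follows that $\mathcal I_\Gamma(3\Theta)$ is globally generated. Its sections embed $\widetilde A$ in some $A\times\bP^r$, in such a way that $\cO_{\bP^r}(1)$ restricts to $3\sigma^*\Theta-\mathcal E$. Then $H$ is the restriction of the very ample bundle $\cO_A(3\Theta)\boxtimes\cO_{\bP^r}(1)$.
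\end{proof}

Let $T\subset\widetilde A$ be the intersection of $s-1$ general members of $|H|$. It is a smooth connected surface, and the Lefschetz theorem gives
\begin{equation}\label{eqn-lefschetz}
\pi_1(T)\cong\pi_1(A),\qquad H^1(\cO_T)\cong H^1(\cO_A).
\end{equation}
Each $\mathcal E_i$ is a $\bP^{s-1}$-bundle over $\Gamma_i$, and $H$ has degree one on its fibers. By Bertini's theorem, $C_i=T\cap\mathcal E_i$ is a smooth connected curve. It has degree one over $\Gamma_i$, so $\sigma$ maps it isomorphically onto $\Gamma_i$. In particular $\sigma|_T$ is finite. Since $K_{\widetilde A}=(s-1)\mathcal E$, adjunction gives
\begin{equation}\label{eqn-KT}
K_T=(s-1)\sigma^*L|_T.
\end{equation}
Thus $K_T$ is ample and base-point-free. Put $C=\sum C_i$.

\begin{lemma}\label{lem-contract}
There is a birational morphism $\varphi:T\to X$ onto a normal Gorenstein stable surface which contracts exactly the curves $C_i$, to $s$ simple elliptic points. Moreover $q(X)=1$, and the coordinate $z$ induces an Albanese fibration $f:X\to E$.
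\end{lemma}

\begin{proof}
Let $N=K_T+C$. By adjunction $N|_C$ is trivial. On every other curve $N$ has positive degree, and $N^2=K_T^2+K_T\cdot C>0$. So $N$ is nef and big, and the Kawamata--Viehweg theorem gives
$$H^1(T,2N-C)=H^1(T,K_T+N)=0.$$
Hence $|2N|$ has no base point on $C$. It has none elsewhere, because $|2K_T|$ is base-point-free.

Let $\varphi:T\to X$ be the Stein factorization of the morphism defined by $|2N|$. Then $X$ is normal and projective, and $\varphi$ contracts exactly the $C_i$, to $s$ distinct points. These are simple elliptic singularities. So $X$ is Gorenstein and log canonical, with $\varphi^*K_X=N$. As $2N$ is the pullback of an ample divisor on $X$, the divisor $K_X$ is ample.

The map $z\sigma:T\to E$ is constant on each $C_i$, so it descends to a surjection $f:X\to E$. In particular $q(X)\geq1$. On the other hand, $H^1(\cO_X)$ injects into $H^1(\cO_T)$, and its image restricts to zero on every $C_i$. By \eqref{eqn-lefschetz}, the classes $d\bar y_1,\dots,d\bar y_s,d\bar z$ form a basis of $H^1(\cO_T)$. A class restricts to zero on $C_i\cong\Gamma_i$ exactly when its coefficient of $d\bar y_i$ vanishes. Therefore $q(X)=1$.

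Let $X\to E'\to E$ be the Stein factorization of $f$. The smooth curve $E'$ has genus at most $q(X)=1$, so $E'\to E$ is \'etale. By \eqref{eqn-lefschetz} the map $\pi_1(T)\to\pi_1(E)$ is surjective. Hence $E'=E$, and $f$ has connected fibers.
\end{proof}

It remains to verify \eqref{eqn-normal}. By \eqref{eqn-forms},
$$d:=L^{s+1}=6^{s+1}(s+1)!\det R.$$
Since $\sigma(\mathcal E)$ is a curve, an intersection number on $\widetilde A$ vanishes whenever it contains the factor $\mathcal E$ and two factors pulled back from $A$. With \eqref{eqn-KT} this gives
$$K_T^2=(s-1)^2d,\qquad K_T\cdot C=(s-1)L\cdot\Gamma.$$
It also gives
$$0\leq\sigma^*L\cdot H^s=\sigma^*L\cdot(\sigma^*L-\mathcal E)\cdot H^{s-1}=d-L\cdot\Gamma.$$
Consequently
\begin{equation}\label{eqn-KX}
K_X^2=K_T^2+K_T\cdot C\leq s(s-1)d.
\end{equation}
For $s\geq2$ we have $6\leq s^3$, $4\leq s^2$ and $(s+1)!\leq s^{2s}$. So \eqref{eqn-R} yields
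$$K_X^2\leq s^2\cdot6^{s+1}(s+1)!\cdot s^{6s+8}4^sM^2\leq s^{13s+13}M^2\leq s^{20s}M^2.$$

A general fiber of $f$ avoids the singular points, so its genus can be computed on $T$. Using \eqref{eqn-forms} again,
$$2g-2=(s-1)L^s\cdot[z^2]=\frac{(s-1)d}{6(s+1)}R^*(z).$$
Combining this with \eqref{eqn-R} and \eqref{eqn-KX}, we find
$$g\geq\frac{B^2K_X^2}{12s^7(s+1)}\geq\frac{M^{2s-2}K_X^2}{18\cdot4^ss^{10}}\geq s^{-10s}M^{2s-2}K_X^2.$$
This establishes Example \ref{exam-normal}.

\subsection{Lowering the slope}

\begin{example}\label{exam-cover}
Let $X$ be a normal Gorenstein stable surface with $q(X)=1$ and an Albanese fibration of genus $g$. For every $m\geq2$ there is a double cover $\pi:X'\to X$, \'etale over the singular points, with the following properties. The surface $X'$ is normal, Gorenstein and stable, $q(X')=1$, and its Albanese fibration has genus $g'\geq g$. Its invariants are
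$$K_{X'}^2=2(m+1)^2K_X^2,\qquad\chi(\cO_{X'})=2\chi(\cO_X)+\tfrac12m(m+1)K_X^2.$$
In particular $K_{X'}^2\leq(4+\frac4m)\chi(\cO_{X'})$.
\end{example}

By (F1), a general member of $|2mK_X|$ is smooth and avoids the singular points. Let $\pi$ be the double cover branched along it, with $\pi_*\cO_{X'}=\cO_X\oplus\cO_X(-mK_X)$. Then $X'$ is smooth over the smooth locus of $X$, and $K_{X'}=(m+1)\pi^*K_X$ is ample. By (F2), $X'$ is connected and $q(X')=1$.

Over a general fiber of $f$ the cover is ramified, hence connected. So $f\pi$ is an Albanese fibration, and $g'-1=2(m+1)(g-1)$. The formula for $\chi(\cO_{X'})$ follows from \eqref{eqn-RR}. The last inequality holds because $\chi(\cO_X)=h^2(\cO_X)\geq0$.

\begin{remark}\label{rem-slope}
If $X$ is the canonical model of a smooth surface, then so is $X'$. For fixed $m$, the inequality $K_X^2\leq9\chi(\cO_X)$ shows that $\chi(\cO_{X'})/\chi(\cO_X)$ is bounded. Now fix $\lambda>4$, and suppose that $g=O(\chi^k)$ for smooth minimal surfaces with $q=1$ and $K^2<\lambda\chi$. Choosing $m$ with $4+\frac4m<\lambda$, we conclude that $g=O(\chi^k)$ holds without any condition on the slope.
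\end{remark}

\end{document}
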